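# Deciding identities between families of Mahler measures

Claude

*Autonomous unpublished manuscript*

This note gives a finite test for identities between Mahler measures that depend on a parameter. One that we prove below is
$$
\begin{aligned}
&m\big((x^2+x+1)^2(y^2+1)+(x^4+kx^3+(2k-4)x^2+kx+1)y\big)\\
&\qquad\qquad=m\big((1+x)(1+y)(x+y)+(k-4)xy\big),\qquad k\ge 8,
\end{aligned}
\tag{1}
$$
which compares a family of genus 2 from [LQ] with a family of genus 1. Here $m(P)$ is the mean value of $\log|P|$ on the torus $|x_1|=\dots=|x_n|=1$. It is continuous in the coefficients of $P$ when the degree is bounded [Bo2].

Identities of this kind were found numerically by Boyd [Bo1]. For integral $k$ they are explained by the Bloch–Beilinson conjecture, which makes both sides rational multiples of the same $L$-value. Liu and Qin found more than a hundred others and asked for a universal algorithm to prove them [LQ, §6]; see also [YLT, §6]. The proofs known to us treat one identity at a time, by transforming elliptic integrals [BZ], [RZ] or by finding explicit relations in $K_2$ [LW], [YLT]. We give such an algorithm, for curves of any genus.

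By a *family* we mean an absolutely irreducible $P\in\overline{\mathbb Q}(k)[x^{\pm1},y^{\pm1}]$ with two-dimensional Newton polygon, whose coefficients on the boundary of the polygon do not depend on $k$. It is a *pencil* if it is a polynomial of degree one in $k$. It is *tempered* if the vertex coefficients have modulus 1 and the roots of the edge polynomials are roots of unity. The families of [LQ] are tempered pencils.

Let $X_k$ be the smooth projective model of $P_k=0$. Let $\Theta_k\subset X_k$ be the set $|x|=|y|=1$, and let $\gamma_k$ be the closure of the set $|x|=1,\ |y|>1$, oriented by $\arg x$. We call $P$ *closed* on a real interval if, for all but finitely many $k$ in it, $\partial\gamma_k$ bounds a rational chain in $\Theta_k$. This is the usual condition under which $m(P_k)$ is a regulator.

**Theorem 1.** *There is an algorithm which, given families $P_1,\dots,P_l$, cuts $\mathbb R$ at finitely many algebraic points and finds, for each remaining interval $I$, all $r\in\mathbb Q^l$ such that*
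$$F(k)=\sum_j r_j\,m(P_{j,k})$$
*is constant on $I$. If the $P_j$ are tempered pencils, closed on $I$, then the constant is always $0$.*

The first assertion needs no hypothesis on zeros on the torus. The function $F$ is analytic on each $I$, so relations on other intervals are decided too.

When the curves split into elliptic factors, one need not run the algorithm. Call $P$ *reciprocal* if its curve is stable under $\sigma(x,y)=(1/x,1/y)$. Let $J(P)$ be the Jacobian of $X/\sigma$ in that case, and of $X$ otherwise.

**Theorem 2.** *Let $P,Q_1,\dots,Q_l$ be real tempered pencils. Suppose that each $J(Q_i)$ is an elliptic curve and that $J(P)$ is isogenous over $\mathbb R(k)$ to their product. Let $I$ be an interval on which all the pencils are closed and all $m(Q_{i,k})>0$. Then*
$$m(P_k)=\sum_i r_i\,m(Q_{i,k})$$
*with rational $r_i$ that change at only finitely many points of $I$. If $l=1$, then $r_1$ is constant on $I$, and $r_1=1$ when $I$ is unbounded.*

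The test also extends to more variables.

**Theorem 3.** *The first assertion of Theorem 1 holds for $P_j=c_j(k)-f_j(x_1,\dots,x_n)$, for any $n\ge2$. Here the $c_j$ are nonconstant real rational functions, the $f_j$ are Laurent polynomials that are real on the torus and have $n$-dimensional Newton polytopes, and all coefficients are algebraic.*

## 1. Symbols on a fibred surface

Let $B$ be a connected smooth projective complex curve with a nonconstant function $k$. Let $X$ be a finite disjoint union of geometrically connected smooth projective curves over $\mathbb C(B)$, with a regular semistable model $S\to B$. Choose a nonempty Zariski open $U\subset B$ over which $S$ is smooth and $k$ is finite and unramified. Fix $b\in U$ and put
$$G=\pi_1(U,b),\qquad V=H_1(X_b,\mathbb Q).$$

To $\xi=\sum\{f_i,g_i\}\in K_2(\mathbb C(X))$ we attach the 2-form
$$\Omega=\sum d\log f_i\wedge d\log g_i$$
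on $S$. Along a prime divisor $D$ with valuation $v$ it has at most a simple pole. The residue is $\pm d\log\partial_D\xi$, where
$$\partial_D\{f,g\}=(-1)^{v(f)v(g)}\,\big(f^{v(g)}/g^{v(f)}\big)\big|_D$$
is the tame symbol. If this residue is holomorphic on the normalization of $D$, then $\partial_D\xi$ is constant and the residue is zero.

Assume that $\Omega$ has no horizontal poles. Equivalently,
$$\Omega=\omega\wedge dk$$
with $\omega$ a holomorphic 1-form on $X$. The residue along a component of a fibre can then have poles only at the nodes of that fibre. In particular $\Omega$ is regular above $U$.

For $s\in B\setminus U$ choose a loop $g_s\in G$ around $s$ and put $N_s=g_s-1$. The Picard–Lefschetz formula reads
$$N_s\delta=\pm\sum_\nu\langle\delta,\delta_\nu\rangle\,\delta_\nu,\tag{2}$$
where the $\delta_\nu$ are the vanishing cycles of the nodes above $s$. Thus $N_s^2=0$, the period of $\omega$ over $N_s\delta$ is single valued near $s$, and we may define
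$$\lambda_s(\delta)=\frac1{(2\pi i)^2}\oint_s\Big(\int_{N_s\delta}\omega\Big)dk .\tag{3}$$

**Lemma 1.** *The $\lambda_s$ take integer values on $H_1(X_b,\mathbb Z)$. If they all vanish, then $\omega=0$.*

For elliptic surfaces this is essentially [As, Lemma 2.3].

*Proof.* Near a node $\nu$ the fibration is $(u,w)\mapsto uw$, and $\Omega=h\,\frac{du}u\wedge\frac{dw}w$ with $h$ holomorphic. The number $h_\nu=h(0,0)$ is an integer: up to sign it is the order at $\nu$ of the tame symbol along either branch. As we go around $s$, the cycle $\delta_\nu$ sweeps out the torus $|u|=|w|=\epsilon$. Hence
$$\frac1{(2\pi i)^2}\oint_s\Big(\int_{\delta_\nu}\omega\Big)dk=\pm h_\nu .$$
With (2) this proves integrality.

Since $\langle\delta,N_s\delta\rangle=\pm\sum\langle\delta,\delta_\nu\rangle^2$, the kernel of $N_s$ is the annihilator of the $\delta_\nu$. So the image of $N_s$ is their whole span. If every $\lambda_s$ vanishes, then every $h_\nu$ vanishes. All residues of $\Omega$ are then holomorphic, hence zero, and $\Omega$ is holomorphic on $S$.

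Now put
$$\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f,\qquad \eta=\sum\eta(f_i,g_i).$$
Outside a divisor we have
$$d\eta=\operatorname{Im}\Omega .\tag{4}$$
The class of $\Omega-\overline\Omega$ in $H^2(S,\mathbb C)$ is therefore a combination of divisor classes, and so has type $(1,1)$. This forces $\Omega=0$. ∎

## 2. Vanishing of periods

We use four theorems of Deligne on smooth projective families [Dl, 4.2.6, 4.1.2, 4.4.3, 4.1.1].

(a) The $G$-module $V$ is semisimple.

(b) The algebra $\mathcal E=\operatorname{End}_G(V)$ is a Hodge substructure of $\operatorname{End}(V)$, and its Hodge decomposition is the same at all points of $U$.

(c) The functor $H_1$ identifies abelian schemes over $U$, up to isogeny, with polarizable rational variations of Hodge structure of type $(-1,0),(0,-1)$.

(d) Monodromy invariant classes in the cohomology of a fibre extend to any smooth compactification of the total space.

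Let $V_0$ be the largest $G$-submodule of $V$ killed by all the $\lambda_s$.

**Lemma 2.** *$V_0$ is a subvariation of Hodge structure, and $\int_\delta\omega$ vanishes identically if and only if $\delta\in V_0$.*

*Proof.* If the period over $\delta$ vanishes, so do its analytic continuations. Then (3) gives $\delta\in V_0$.

Let $\mathcal J=\{a\in\mathcal E:\lambda_s\circ a=0\text{ for all }s\}$. By (a) we have $V_0=\mathcal JV$. Suppose $a\in\mathcal E_{\mathbb C}$ has type $(1,-1)$ or $(-1,1)$. By (b), its image is a flat bundle contained in one of the two Hodge summands. The flat hermitian form $i\langle u,\bar w\rangle$ is definite there, so $g_s$ acts on the image both unitarily and unipotently. Thus $N_sa=0$ and $a\in\mathcal J_{\mathbb C}$.

The only other type in $\mathcal E$ is $(0,0)$. It follows that $\mathcal J$ is a Hodge substructure, and hence so is $V_0$ at every point of $U$.

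Let $e$ be the orthogonal projector onto $V_0$. By (c), a positive multiple $de$ is an endomorphism of the Jacobian of $X$. After increasing $d$, it is induced by a divisor $Z$ on $X\times X$. We pull $\xi$ back to $Z$ by the second projection and apply the transfer in $K_2$ for the first. This gives a class $\xi'$.

Since $d\log$ takes the transfer to the trace, the 1-form attached to $\xi'$ is $\omega'=Z^*\omega$. It is holomorphic, and
$$\int_\delta\omega'=d\int_{e\delta}\omega .$$
As $e$ commutes with $N_s$, the functionals (3) for $\xi'$ are $d\,\lambda_s\circ e=0$. Lemma 1 gives $\omega'=0$, as required. ∎

We also need paths with endpoints. Let $W$ be a finite union of sections of $S\to B$, disjoint over $U$, and let $\gamma\in H_1(X_b,W_b;\mathbb Q)$. Since $G$ fixes $\partial\gamma$, we have $(g-1)\gamma\in V$ for all $g\in G$.

**Lemma 3.** *$\int_\gamma\omega$ vanishes identically if and only if $(g-1)\gamma\in V_0$ for all $g\in G$.*

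*Proof.* Necessity follows from Lemma 2 by analytic continuation. For sufficiency we use a divisibility argument familiar from Manin's theorem of the kernel. We may take $\gamma$ integral.

Let $A$ be the quotient of the Jacobian with rational homology $V/V_0$. By Lemma 2, $\omega$ comes from an invariant form on $A$. We have $V^G\subset V_0$, so $(V/V_0)^G=0$ by (a), and $A$ has no constant part. By the Lang–Néron theorem, $A(\mathbb C(B))$ is therefore finitely generated.

Integration over $\gamma$ defines a section $\ell$ of $\operatorname{Lie}A$, which by hypothesis is single valued on $U$. Its exponential $p$ is the image of the divisor $\partial\gamma$ in $A(\mathbb C(B))$. For every $d\ge1$, $\exp(\ell/d)$ is a continuous section of the finite étale cover $[d]^{-1}p\to U$, and so is algebraic. Thus $p$ is infinitely divisible in a finitely generated group, and $p=0$.

Now $\ell$ is an invariant section of the period lattice, so $\ell=0$. In particular $\int_\gamma\omega=0$. ∎

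## 3. Periods and Mahler measure

Let $P$ be a family. We take $\xi=\{x,y\}$, after a finite base change $B$ of the $k$-line, so that
$$\omega=\frac{\partial_ky}{y}\,\frac{dx}x .$$

We first check the hypothesis of §1, by the argument of [RV1]. Let $D$ be a prime divisor along which the coefficients of $P$ are regular. If $v(x)=v(y)=0$, the tame symbol is 1. Otherwise the terms of $P$ of least valuation lie on the boundary of the Newton polygon. They must cancel, so they come from an edge, and $\partial_D\xi$ is up to sign a power of a root of that edge polynomial. In both cases the tame symbol is constant. Hence $\Omega$ has no horizontal poles, and
$$\lambda_s=0\quad\text{unless a coefficient of $P$ has a pole at }s.\tag{5}$$

Let $a(x)$ be the leading coefficient of $P$ in $y$; it does not depend on $k$. Jensen's formula gives Deninger's expression [Dn]
$$m(P_k)=m(a)-\frac1{2\pi}\int_{\gamma_k}\eta(x,y).\tag{6}$$

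By semialgebraic triviality [BPR], we can cut $\mathbb R$ at finitely many algebraic points so that $(X_k,\Theta_k,\gamma_k)$ is topologically trivial over each remaining interval $I$. We can also arrange that the endpoints of $\gamma_k$ are analytic algebraic functions on $I$.

Enlarge $\mathbb C(B)$ so that these endpoints, a point of $X$, and the 3-torsion of the Jacobian are rational. Then $X$ has semistable reduction and the endpoints form sections $W$. After finitely many more cuts, $I$ lifts to $U$. On $I$ we have
$$\frac d{dk}\,m(P_k)=\operatorname{Re}\frac1{2\pi i}\int_{\gamma_k}\omega .\tag{7}$$

To see this, fix $x$ on the unit circle, outside a finite set. The sum of $\log^+|y|$ over the roots of $P_k(x,y)$ is the logarithm of a continuous semialgebraic function of $k$. It is therefore the integral of its derivative, which is $\sum_{|y|>1}\operatorname{Re}(\partial_ky/y)$ except at finitely many $k$. Now integrate over $x$. Fubini's theorem applies because $\omega$ is regular and the semialgebraic curves $\gamma_k$ have locally bounded length.

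*Proof of the first assertion of Theorem 1.* Let $X$ be the disjoint union of the curves of the $P_j$ and of their complex conjugates $\overline P_j$. Choose the cuts and $B$ for all of them at once, and put
$$\gamma=\tfrac12\sum_j r_j\big(\gamma(P_j)+\gamma(\overline P_j)\big).$$
Conjugation carries $\gamma(P_j)$ to $-\gamma(\overline P_j)$, so (7) becomes
$$F'(k)=\frac1{2\pi i}\int_\gamma\omega .$$
By Lemma 3, $F$ is constant on $I$ if and only if
$$\lambda_s\big(h(g-1)\gamma\big)=0\qquad\text{for all }s\in B\setminus U\text{ and }g,h\in G.\tag{8}$$

It is enough to take $g$ in a finite set of generators and $h$ among the words of length at most $\dim V$. Indeed, the subspaces cut out by the $\lambda_s\circ h$, for words of increasing length, stabilize as soon as two successive ones agree. So (8) is a finite system of linear equations in the $r_j$, with coefficients in $\frac12\mathbb Z$.

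This system can be computed. The curves and the cover $B$ are obtained by standard operations on function fields over $\overline{\mathbb Q}$. The class $\gamma$ and the action of $G$ on $H_1(X_b,W_b;\mathbb Z)$ are read from semialgebraic triangulations of the family over loops generating $G$; such triangulations are computable [BPR]. Finally, by Lemma 1 the value of $\lambda_s$ on an integral cycle is found by evaluating (3) with error less than $\frac12$. ∎

For a tempered family $m(a)=0$, and the tame symbols on $X_k$ are roots of unity. The closed form $\eta$ then has no residues, and defines the regulator class in $H^1(X_k,\mathbb R)$.

**Lemma 4.** *If $X$ is a union of curves of tempered pencils, then $\int_\delta\eta=0$ for all $\delta\in V_0$.*

*Proof.* Let $G_0$ be the fundamental group of the $k$-line with the degenerate parameters removed. By Lemma 2 and analytic continuation, $V_0$ is stable under $G_0$. By (4) and Stokes' theorem, $\int_\delta\eta$ is locally constant in the complex variable $k$ for $\delta\in V_0$. It is therefore a $G_0$-invariant functional on $V_0$.

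The total space of a pencil is birational to the $(x,y)$-plane, so its smooth compactifications have $H^1=0$. By (d) and (a), applied to $G_0$, the module $V$ has no trivial constituent. The functional must be zero. ∎

*Proof of the second assertion of Theorem 1.* The form $\eta$ vanishes on chains in $\Theta_k$. By closedness we may thus replace each $\gamma(P_j)$ in (6) by a rational cycle, locally constant in $k$. Symmetrizing as above, we get $c\in V$ with
$$F=-\frac1{2\pi}\int_c\eta$$
and with $\int_c\omega$ purely imaginary on $I$. If $F$ is constant, (4) gives $\int_c\omega=0$. Then $c\in V_0$, and $F=0$ by Lemma 4. ∎

## 4. Isogenies

*Proof of Theorem 2.* As in [RV2], we compare two regulators on the anti-invariant homology of one elliptic curve. The passage to quotient curves goes back to Bosman [Bs].

Put $E_i=J(Q_i)$ and $V_i=H_1(E_i,\mathbb Q)$. The hypotheses give maps $\varphi_i:X_P\to E_i$ and $\psi_i:X_{Q_i}\to E_i$ over $\mathbb R(k)$. Since $\sigma^*\Omega=\Omega$, we can write
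$$\omega_P=\sum_i\varphi_i^*\alpha_i,\qquad \omega_{Q_i}=\psi_i^*\beta_i,$$
with $\alpha_i,\beta_i$ holomorphic on $E_i$.

Formula (3) defines functionals $\lambda_s[\alpha_i]$ and $\lambda_s[\beta_i]$ on $V_i$. They are rational, because $H_1(X_P,\mathbb Q)\to\bigoplus V_i$ and $\psi_{i*}$ are onto. By (5) they vanish unless $s$ lies over $k=\infty$.

Fix $i$. For $s$ over $\infty$, both functionals factor through $N_sV_i$, which has dimension at most one. So there are rationals $(p,q)\ne(0,0)$ with
$$p\,\lambda_s[\alpha_i]=q\,\lambda_s[\beta_i].$$
This condition concerns only the period of $p\alpha_i-q\beta_i$ over the vanishing cycle of $E_i$ at $k=\infty$. It is therefore the same for all $s$ over $\infty$.

Consider the pairs $(\delta,\delta')$ of classes on $X_P$ and $X_{Q_i}$ such that, for some $\varepsilon\in V_i$,
$$\varphi_{j*}\delta=0\ \ (j\ne i),\qquad\varphi_{i*}\delta=p\,\varepsilon,\qquad\psi_{i*}\delta'=-q\,\varepsilon .$$
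They form a $G$-module killed by all the $\lambda_s$. For every such pair, Lemma 4 gives
$$\int_\delta\eta+\int_{\delta'}\eta=0.\tag{9}$$

Let $k\in I$ lie outside a finite set, and let $c$ and $c_i$ be cycles that compute $m(P_k)$ and $m(Q_{i,k})$ in (6). Conjugation changes the sign of $\eta$, so we may take them anti-invariant. As $m(Q_{i,k})>0$, the pair $(0,c_i)$ does not satisfy (9). Hence $p\ne0$ and $\psi_{i*}c_i\ne0$. The anti-invariant part of $V_i$ is a line, so
$$\varphi_{i*}c=t_i\,\psi_{i*}c_i,\qquad t_i\in\mathbb Q.$$

Write $c=\sum c^{(i)}$ with $\varphi_{j*}c^{(i)}=0$ for $j\ne i$, and put $r_i=t_iq/p$. Applying (9) to $(c^{(i)},-r_ic_i)$ and summing over $i$ gives the required relation. The $r_i$ are constant on each interval of topological triviality, and continuity covers the cut points.

If $l=1$, the ratio $m(P_k)/m(Q_{1,k})$ is continuous on $I$ and takes finitely many values, so it is constant. If $I$ is unbounded the ratio is 1, since both measures are $\log|k|+O(1)$. ∎

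For a real reciprocal pencil, closedness is easy to check. The involution $\tau(x,y)=(1/\bar x,1/\bar y)$ acts on $X_k$; suppose it fixes $\Theta_k$ pointwise. Split the cycle $|x|=1$ as $\gamma_k+\gamma^0+\gamma^-$, according as $|y|>1$, $|y|=1$ or $|y|<1$. Then $\gamma^-=\tau\gamma_k$ has the same boundary as $\gamma_k$, and so $\partial\gamma_k=-\frac12\partial\gamma^0$.

This applies whenever the singularities of $P_k=0$ on the torus are nodes with two real branches. By Bertini's theorem, only base points of the pencil need to be examined.

*Proof of (1).* Call the two polynomials $P$ and $Q$. Both are real, reciprocal, tempered pencils. The pencil $Q$ has no base point on the torus, and there
$$Q/xy=|1+x+y|^2+k-5\ge3 .$$
So $Q$ is closed and $m(Q_k)>0$ for $k\ge8$.

With $t=x+x^{-1}+2$, the equation $P=0$ reads
$$(t-1)^2(y+y^{-1})+t^2+(k-4)t-2=0.$$
Its only base point on the torus is $(-1,1)$. For $x=-e^{i\theta}$ and $y=e^{i\phi}$ the left side is $(k-8)\theta^2-\phi^2+\cdots$. So $P$ is closed for $k>8$.

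It remains to find the isogeny. Put $\kappa=4-k$. The quotient $X_P/\sigma$ and the curve $X_Q$ are
$$
\begin{aligned}
v^2&=(t-4)(3t+k-8)\cdot(-t^2+kt-4), & v&=(x-x^{-1})(y-y^{-1})(t-1)^2/t,\\
w^2&=u(u-\kappa)\cdot(u^2+ku+4), & u&=x+y,\quad w=(x-y)(u-\kappa).
\end{aligned}
$$
As $\sigma$ preserves $\omega_Q\ne0$, the Jacobian of $X_Q$ is isogenous to $J(Q)$.

Consider any curve $v^2=q_1q_2$, with quadratics $q_i=a_it^2+b_it+c_i$ of discriminants $D_i$. Put $\mu=b_1b_2-2a_1c_2-2a_2c_1$. The functions $z=q_1/q_2$ and $Y=(q_1'-zq_2')v/q_2$ map the curve onto
$$Y^2=z(D_2z^2-2\mu z+D_1),$$
which is 2-isogenous to $Y^2=Z\big(Z^2+\mu Z+\frac14(\mu^2-D_1D_2)\big)$. In our two cases this gives
$$
\begin{aligned}
E_P&:\ Y^2=Z\big(Z^2+(\kappa^2+20\kappa-8)Z+16(\kappa+1)^3\big),\\
E_Q&:\ Y^2=Z\big(Z^2+(\kappa^2-4\kappa-8)Z+16(\kappa+1)\big).
\end{aligned}
$$
Substitution shows that
$$(Z,Y)\mapsto\big(\Phi(Z),\,Y\Phi'(Z)\big),\qquad \Phi(Z)=Z\Big(\frac{Z-4\kappa-4}{Z-4}\Big)^2,$$
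is a 3-isogeny $E_Q\to E_P$. Theorem 2 now gives (1). ∎

## 5. More variables

In higher dimension the projector of Lemma 2 is not known to come from a correspondence. We use weights in place of the transfer. Put $\Omega=d\log x_1\wedge\dots\wedge d\log x_n$; its relation to Mahler measure is studied in [Dn] and [DK].

Let $f$ be one of the $f_j$. Let $Y$ be a smooth projective compactification of $(\mathbb C^*)^n$ on which $f$ is a morphism to $\mathbb P^1$.

Suppose $\Omega$ has a pole, necessarily simple, along a divisor $D$. Then the vector $(v(x_i))$ is nonzero, and a basis of the monomials of valuation zero restricts to algebraically independent functions on $D$. So the terms of $f$ of least valuation cannot cancel. The Newton polytope is symmetric and has $0$ in its interior, whence $v(f)<0$. Therefore, for a finite regular value $z$, the form $\Omega/(z-f)$ has poles only along the fibre $Y_z$.

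The real torus $\mathbb T$ is zero in $H_n(Y,\mathbb Q)$, since $H^n((\mathbb C^*)^n)$ has weight $2n$. For $z\notin\mathbb R$, the Gysin sequence shows that $\mathbb T$ is homologous in $Y\setminus Y_z$ to the tube over a rational cycle in $Y_z$. By the residue formula,
$$(2\pi i)^{-n}\int_{\mathbb T}\frac{\Omega}{z-f}$$
is $(2\pi i)^{1-n}$ times a period of $\Omega/df$. It extends analytically across each real regular value, from either side, and the derivative of $m(z-f)$ there is the mean of the two extensions.

Now pull back by $z=c_j(k)$, take the disjoint union over $j$, and pass to a cover $B$ on which the local monodromies are unipotent. We obtain a smooth projective family $S_U\to U$, with $U\subset B$ affine, on which $\Omega=\omega\wedge dk$ is regular. With $V=H_{n-1}(X_b,\mathbb Q)$ we have, on each interval between finitely many cuts,
$$F'(k)=(2\pi i)^{1-n}\int_\gamma\omega,\qquad\gamma=\sum r_j\gamma_j\in V.\tag{10}$$

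We use the following results of Schmid and Zucker [Sc], [Zu, §§13–15]. Let $\mathbb V$ be the dual $V^*$ or a quotient variation of it. Then $H^1(U,\mathbb V)$ has a functorial mixed Hodge structure, and $H^1(U,V^*)$ is a substructure of $H^n(S_U)$. Moreover:

(e) The limit structure at $s$ has weights in $[0,2n-2]$. We have $\ker N_s^{n-1}=W_{2n-3}$, and $N_s^{n-1}\mathbb V=W_0$ has type $(0,0)$.

(f) Restriction to punctured discs is a morphism $H^1(U,\mathbb V)\to\bigoplus_s(\mathbb V/N_s\mathbb V)(-1)$ whose kernel is pure of weight $n$.

(g) $F^nH^1(U,\mathbb V)$ is the space of logarithmic 1-forms on $B$ with values in the canonical extension of $F^{n-1}\mathbb V$.

Let $\rho_s:H^1(U,\mathbb V)\to\mathbb V$ be restriction at $s$ followed by $N_s^{n-1}$. By (e) and (f),
$$W_{2n-1}H^1(U,\mathbb V)=\bigcap_s\ker\rho_s .\tag{11}$$

*Proof of Theorem 3.* The class $\theta$ of $(2\pi i)^{-n}\Omega$ vanishes on fibres, so it lies in $F^nH^1(U,V^*_{\mathbb C})$. On the open set $S^\circ$ where the $x_i$ are units, it restricts to a nonzero rational class of type $(n,n)$.

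Let $M\subset H^1(U,V^*)$ be the preimage of the line spanned by this class, and let $M_0\subset M$ be the kernel of restriction. Logarithmic $n$-forms inject into $H^n(S^\circ)$, so $F^nM_0=0$. Thus $M_0$ has weights less than $2n$, and the only nonzero Hodge number $h^{n,q}$ of $M$ is $h^{n,n}=1$.

Choose a rational $\theta_0\in M$ with the same restriction to $S^\circ$ as $\theta$. By (11), the vectors $\rho_s(\theta)=\rho_s(\theta_0)$ are rational. Let $\Lambda\subset V^*$ be the $G$-module they generate. We claim that
$$\int_\gamma\omega\equiv0\iff\gamma\text{ annihilates }\Lambda .\tag{12}$$

If the period vanishes, then $\omega$ vanishes on the module $L$ generated by $\gamma$. So $\theta$ maps to zero in $H^1(U,L^*_{\mathbb C})$, and each $\rho_s(\theta)$ vanishes on $L$. Hence $\gamma$ annihilates $\Lambda$.

For the converse we first show that $\Lambda$ is a subvariation. Statements (a) and (b) hold in any dimension. An element of $\operatorname{End}_G(V^*_{\mathbb C})$ of type $(p,-p)$ with $p>0$ preserves the limit weight filtration and raises the limit Hodge filtration. By (e) it kills $W_0$. By conjugation the same holds for $p<0$. So the ideal of endomorphisms killing all the $\rho_s(\theta)$ is a Hodge substructure. Its common kernel is $\Lambda$ by (a), and $\Lambda$ is a subvariation.

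Let $\overline M$ be the image of $M$ in $H^1(U,V^*/\Lambda)$. By (11) it has weights less than $2n$. Being a quotient of $M$, it then has $F^n\overline M=0$. Hence $\theta$ maps to zero, and by (g) the form $\omega$ takes values in $\Lambda_{\mathbb C}$. This proves (12).

The classes $\gamma_j$ and $\theta_0$, the action of $G$, and the maps $\rho_s$ are defined by maps in the rational homology and cohomology of explicit semialgebraic sets. They can be computed by resolution of singularities and triangulation. So (10) and (12) reduce the constancy of $F$ to a computable system of rational linear equations in the $r_j$. ∎

**Remarks.** 1. Outside the case of closed tempered pencils, Theorems 1 and 3 leave an additive constant undetermined. A family may be independent of $k$, so deciding that constant in general would include deciding the equality of individual Mahler measures, which we do not claim. For pencils $P_j=R_j+kR_j'$ on a half-line, the constant is $\sum r_j\,m(R_j')$. It is zero when each $R_j'$ is a monomial times a product of cyclotomic polynomials.

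2. We have not run the algorithm through the tables of [LQ]. For a pair of families that satisfies the hypotheses of Theorem 2 on a half-line, no further computation is needed.

3. Sertöz, Ouaknine and Worrell [SOW] decide linear relations between individual periods of curves by means of transcendence theory. This should give another way to test the vanishing of combinations of the derivatives (7). The test (8) needs no transcendence theory, which is why it extends to Theorem 3.
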